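\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poi}{\,;\,}
\newcommand{\tns}{\oplus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\syn}[1]{\mathbf{S}_{#1}}
\newcommand{\FTerm}[1]{\mathbf{FTerm}_{#1}}
\newcommand{\frob}{\mathbf{Frob}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\rrule}[2]{\langle #1,#2\rangle}

\title{Rewriting between symmetric monoidal\\ and Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
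\maketitle

\begin{abstract}
String diagram rewriting can be implemented as double pushout (DPO) rewriting of hypergraphs. This is known modulo symmetric monoidal structure, modulo a commutative (co)monoid, and modulo a special Frobenius monoid. All three belong to the family of theories that are generated by spiders, or equivalently, that are defined by a constraint on the degrees of nodes.

We settle the question for the whole family, with any number of sorts. For an explicit class of \emph{tame} theories, a single scheduling condition makes DPO rewriting sound and complete. It specialises to convex DPO rewriting, and it also covers theories whose hypergraphs may have cycles although no trace is present. For every other theory, such as that of non-unital Frobenius monoids, no relation on the associated hypergraphs is sound and complete, and equality of diagrams is PSPACE-hard.

As an application, we obtain congruence closure as a convergent rewriting system modulo copying, discarding and comparison.
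\end{abstract}

\section{Introduction}

To rewrite a string diagram one must find the left-hand side of a rule in it, up to structural equations. The search becomes practical once diagrams are stored in a form that absorbs those equations. Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi~\cite{BGKSZ} showed that hypergraphs are such a form in two situations. Rewriting modulo a special Frobenius monoid is DPO rewriting \cite[Thm.~4.6]{BGKSZ}. Rewriting modulo the laws of symmetric monoidal categories (SMCs) alone is \emph{convex} DPO rewriting \cite[Thm.~5.6]{BGKSZ}. They also suggested that constraints on the degrees of nodes might lead to a general theory.

Many applications lie between these two extremes. Write $\delta\colon1\to2$, $\epsilon\colon1\to0$, $\mu\colon2\to1$ and $\eta\colon0\to1$ for the Frobenius generators. Probabilistic processes can be copied and discarded, so they have $\delta$ and $\epsilon$. Partial functions can also be compared, which adds $\mu$ but not $\eta$~\cite{DLNS}. Infinite-dimensional Hilbert spaces with a chosen basis have only $\delta$ and $\mu$~\cite{AH}. In each case the structure is generated by some of the \emph{spiders}, the connected Frobenius diagrams with $a$ inputs and $b$ outputs. It is therefore determined by the set of pairs $(a,b)$ that it allows.

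One might expect every such structure to have its own variant of convex rewriting. This is false. Given generators $x,y,z\colon1\to1$, consider
\begin{equation}\label{eq:example}
d_{x,y}=\delta\poi(x\tns\id)\poi(\delta\tns\id)\poi(\id\tns z\tns\id)\poi(\id\tns\mu)\poi(\id\tns y)\poi\mu .
\end{equation}
Its hypergraph has an input node $v$, an output node $w$, and hyperedges $x,y\colon v\to w$ and $z\colon w\to v$. Hence $d_{x,y}$ and $d_{y,x}$ have the same hypergraph. We shall see that they are different diagrams if only $\delta$ and $\mu$ are available, and that they become equal once either $\epsilon$ or $\eta$ is added.

Our main result, Theorem~\ref{thm:main}, locates the boundary exactly. Up to left-right reflection, a theory is \emph{tame} when each of its sorts belongs to one of three explicit families, which assign it a \emph{threshold} $h\in\N\cup\{\infty\}$. The diagrams of a tame theory are the hypergraphs with allowed degrees that have a \emph{schedule}. This is an ordering of the hyperedges in which a node is read only after it has been written $h$ times, or as often as it ever will be. A DPO step is legal exactly when its context, with the hole regarded as one more hyperedge, passes the same test. Acyclicity and convexity are the case $h=\infty$, and unrestricted DPO rewriting is the case $h=0$.

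\begin{center}
\begin{tabular}{llcl}
structure & allowed $(a,b)$ & $h$ & adequacy of DPO\\ \hline
none & $(1,1)$ & $\infty$ & \cite{BGKSZ}\\
$\delta,\epsilon$ & $a=1$ & $\infty$ & \cite{MPZ}\\
$\delta,\epsilon,\mu,\eta$ & all & $0$ & \cite{BGKSZ}\\
$\delta,\epsilon,\mu$ & $a\ge1$ & $1$ & Theorem~\ref{thm:adequacy}\\
spiders with $a\ge h$ & $a\geq h$, and $(1,1)$ & $h$ & Theorem~\ref{thm:adequacy}\\
$\delta,\mu$ & $a,b\ge1$ & -- & fails\\
$\mu\poi\delta$ & $a=b\ge1$ & -- & fails
\end{tabular}
\end{center}

For all remaining theories, which we call \emph{wild}, equality of diagrams is PSPACE-hard. So the failure is not an artefact of one encoding. Unless $\mathrm{NP}=\mathrm{PSPACE}$, no polynomial-time translation into finite graphs turns equality into isomorphism.

\paragraph{Related work.}
The results of~\cite{BGKSZ} are developed further, and extended to several sorts, in~\cite{SDRT1,SDRT2}. The closest later work is that of Milosavljevi\'c, Piedeleu and Zanasi~\cite{MPZ}, who prove adequacy for commutative (co)monoid structure. The underlying description of diagrams was found independently by Fritz and Liang~\cite{FL}. These adequacy theorems, for one structure per sort, are instances of Theorem~\ref{thm:adequacy}. Ghica and Kaye~\cite{GK} treat traced categories, with and without comonoids. A trace is an operation on arrows rather than a family of arrows, so their setting and ours are incomparable. Nor do we treat several Frobenius structures on one sort, as~\cite{SDRT1} does.

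Several of our tools are borrowed. Degree constraints are the sub-properads of the terminal properad, in the sense of~\cite{Val}. The sliding relation of Section~\ref{sec:termgraphs} is the one that defines optics and combs~\cite{HC}, and its analysis in the compact closed case is the usual bending of wires~\cite{KL}. The exchange argument for schedules is standard for antimatroids~\cite{KLS}. The obstruction in~\eqref{eq:example} is a betweenness constraint~\cite{Opa}. Our hardness proof starts from a theorem of Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP}, whose dichotomy for Boolean connectivity has a similar two-sided shape.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:termgraphs} introduces degree theories and describes the diagrams of the tame ones. Section~\ref{sec:dpo} proves adequacy of DPO rewriting for them. Section~\ref{sec:general} treats wild theories and completes the dichotomy. Section~\ref{sec:case} is a case study. Appendix~\ref{app} proves two combinatorial lemmas.

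\section{Background}\label{sec:background}

\paragraph{PROPs.}
Fix a set of \emph{sorts}. A PROP is a symmetric strict monoidal category whose objects are the words of sorts, with $\tns$ given on objects by concatenation, written $+$. Morphisms of PROPs are strict symmetric monoidal functors that are the identity on objects. Composition is written $\poi$ in diagrammatic order. We write $\syn\Sigma$ for the free PROP on a signature $\Sigma$. For a PROP $\T$, the coproduct $\syn\Sigma+\T$ consists of the diagrams built from $\Sigma$ and $\T$, modulo the SMC laws and the equations of $\T$.

\paragraph{Hypergraphs and spiders.}
A $\Sigma$-hypergraph has finitely many sorted nodes and finitely many hyperedges labelled in $\Sigma$. Each hyperedge has ordered source and target tentacles, attached to nodes as its label prescribes. Following~\cite{BGKSZ}, $\FTerm\Sigma$ is the PROP of isomorphism classes of cospans $n\to G\leftarrow m$ with discrete feet, composed by pushout. We usually denote such a cospan by $G$.

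The cospans without hyperedges form a PROP $\frob$, which is presented by one special commutative Frobenius monoid for each sort~\cite{Lack,SDRT1}. The \emph{spider} $s_{a,b}$ of a given sort is the arrow of $\frob$ with one node, $a$ inputs and $b$ outputs. Its \emph{degree} is $(a,b)$. Up to permutations, every arrow of $\frob$ is a sum of spiders, called its \emph{blocks}. Identity wires count as blocks $s_{1,1}$, and isolated nodes as blocks $s_{0,0}$. For a sub-PROP $\T\subseteq\frob$, let
\[\Phi\colon\syn\Sigma+\T\to\FTerm\Sigma\]
be the morphism that is the inclusion on $\T$ and sends each generator to a single hyperedge whose tentacles are attached to distinct nodes.

\paragraph{Rewriting.}
A rewriting system $\R$ on a PROP is a set of rules $\rrule lr$ with $l,r\colon i\to j$. We write $d\Rightarrow_\R d'$ if, for some rule and some $c_1,c_2,k$,
\[d=c_1\poi(\id_k\tns l)\poi c_2\qquad\text{and}\qquad d'=c_1\poi(\id_k\tns r)\poi c_2 .\]
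A rule on $\syn\Sigma+\T$ gives a span $L\leftarrow i+j\to R$, where $L=\Phi(l)$ and $R=\Phi(r)$. A \emph{DPO step} between cospans $G,H\colon n\to m$ is a commutative diagram of hypergraphs
\begin{equation}\label{eq:dpo}
\vcenter{\xymatrix@R=12pt{
L\ar[d] & i+j\ar[l]\ar[r]\ar[d] & R\ar[d]\\
G & C\ar[l]\ar[r] & H\\
& n+m\ar[u]\ar[ul]\ar[ur]}}
\end{equation}
in which both squares are pushouts. We then write $G=C[L]$ and $H=C[R]$.

\section{Termgraphs with constrained degrees}\label{sec:termgraphs}

\begin{defn}[Degree theories]
A \emph{degree constraint} is a set $S\subseteq\N\times\N$ that contains $(1,1)$ and is closed under the \emph{gluing} operations
\[(a,b)*_k(a',b')=(a+a'-k,\;b+b'-k),\qquad 1\le k\le\min(b,a').\]
We abbreviate $*_1$ to $*$. A \emph{degree theory} $\cS$ assigns a degree constraint to each sort. We let $\T_\cS$ consist of the arrows of $\frob$ in which the degree of every block is allowed by the constraint of its sort.
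\end{defn}

\begin{pro}
The $\T_\cS$ are exactly the sub-PROPs of $\frob$ that are generated by a set of spiders.
\end{pro}
\begin{proof}
$\T_\cS$ is closed under $\tns$ and permutations, and each of its arrows is a composite of permutations and arrows $\id\tns s$ with $s$ an allowed spider. Composing $t\in\T_\cS$ with $\id\tns s$ fuses $s$ with some blocks of $t$. Gluing these blocks to $s$ one at a time shows that the result has an allowed degree. So $\T_\cS$ is a sub-PROP, generated by the allowed spiders. Conversely, the degrees of the spiders in a sub-PROP $\T$ form a degree theory $\cS$ with $\T_\cS\subseteq\T$. Equality holds if spiders generate $\T$.
\end{proof}

\begin{defn}[Tameness]\label{def:tame}
A degree constraint $S$ is \emph{forward} if it has one of the following forms.
\begin{enumerate}[label=(\Alph*)]
\item All $(a,b)\in S$ have $a\le1$, or all have $b\le1$. Its \emph{threshold} is $\infty$.
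\item $S=\{(a,b):a+b\in\{0,2\}\}$ or $S=\{(a,b):a+b\le2\}$. Its threshold is $0$.
\item For some $g\ge1$ and $h\ge0$, all $(a,b)\in S$ satisfy $a\equiv b\pmod g$, every such pair with $a\ge h$ is in $S$, and all $(a,b)\in S$ with $a<h$ have $b\le1$. Its threshold is $h$.
\end{enumerate}
It is \emph{backward} if its mirror image $\{(b,a):(a,b)\in S\}$ is forward. A degree theory is \emph{tame} if all its constraints are forward or all are backward. Otherwise it is \emph{wild}.
\end{defn}

\begin{exm}\label{ex:theories}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Of the sixteen theories generated by subsets of $\{\delta,\epsilon,\mu,\eta\}$, the twelve that omit $\delta$ or $\mu$ have form (A). The full set has form (C) with $h=0$. The set $\{\delta,\epsilon,\mu\}$ has form (C) with $h=1$, and $\{\delta,\mu,\eta\}$ is its mirror image. Only $\{\delta,\mu\}$ is wild.
\item Forms (A) and (B), and form (C) with $h=0$, are both forward and backward. Thus linear, copyable, self-dual and Frobenius sorts can be mixed freely.
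\item One sort with $\delta,\epsilon,\mu$ and another with $\delta,\mu,\eta$ make a wild theory, although each sort alone is tame.
\end{enumerate}
\end{exm}

Reflecting diagrams exchanges forward and backward. We state everything for forward theories; the backward case is the mirror image.

Let $v$ be a node of a cospan $G\colon n\to m$. A \emph{producer} of $v$ is a position of $n$ or a target tentacle attached to $v$. A \emph{consumer} is a position of $m$ or a source tentacle attached to $v$. The \emph{degree} of $v$ is $(a,b)$ if it has $a$ producers and $b$ consumers. Given a linear order $\pi=(e_1,\dots,e_N)$ of the hyperedges, we regard the left interface as $e_0$ and the right interface as $e_{N+1}$. A producer on $e_p$ \emph{precedes} a consumer on $e_q$ if $p<q$.

\begin{defn}[Admissibility]\label{def:admissible}
Let $\cS$ be forward. An order $\pi$ is a \emph{schedule} of $G$ if the following holds at every node, where $(a,b)$ is its degree and $h$ is the threshold of its sort:
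\begin{equation}\label{eq:schedule}
\text{each consumer is preceded by at least $\min(h,a)$ producers.}
\end{equation}
The cospan $G$ is \emph{admissible} if all its nodes have allowed degrees and it has a schedule.
\end{defn}

For the constraint $\{(1,1)\}$, schedules are topological orders, and the admissible cospans are the monogamous acyclic ones of~\cite{BGKSZ}.

\paragraph{Chains.}
For the moment let $\cS$ be any degree theory. By the SMC laws, every arrow $d$ of $\syn\Sigma+\T_\cS$ has a \emph{sequential form}
\begin{equation}\label{eq:seq}
t_0\poi(\id\tns o_1)\poi t_1\poi\cdots\poi(\id\tns o_N)\poi t_N,\qquad t_p\in\T_\cS,\quad o_p\in\Sigma .
\end{equation}
This orders the hyperedges of $G=\Phi(d)$. Join two blocks of consecutive $t_p$ whenever a wire that bypasses the intervening generator connects them. The nodes of $G$ are the connected components of the resulting graph. We can therefore study~\eqref{eq:seq} one node at a time.

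Fix $G$, an order $\pi$ and a node $v$. For each \emph{slot} $p\in\{0,\dots,N\}$, let $P_p$ be the set of producers of $v$ on $e_p$, and $Q_p$ the set of its consumers on $e_{p+1}$.

\begin{defn}[Chains]
A \emph{chain} for $v$ along $\pi$ consists of finite sets of wires $K_0,\dots,K_{N+1}$ of the sort of $v$, with $K_0=K_{N+1}=\emptyset$, and arrows
\[t_p\colon K_p+P_p\to K_{p+1}+Q_p\qquad(0\le p\le N)\]
of $\T_\cS$. We require the graph whose vertices are the blocks of the $t_p$ and whose edges are the wires of the $K_p$ to be nonempty and connected. A \emph{slide} replaces two consecutive arrows $t\poi(u\tns\id)$ and $t'$ by $t$ and $(u\tns\id)\poi t'$, or conversely. Here $t,t',u\in\T_\cS$, and $u$ acts only on the wires that pass between the two slots. Chains are \emph{equivalent} if they are related by a sequence of slides.
\end{defn}

A choice of one chain along $\pi$ for each node gives a sequential form, and hence an arrow $d$ with $\Phi(d)=G$. Every such $d$ arises in this way from some $\pi$, because summands of arrows of $\T_\cS$ are again in $\T_\cS$. By the interchange law, replacing a chain by an equivalent one does not change $d$. Renaming wires is a special case of sliding.

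\begin{lem}\label{lem:convex}
Let $\cS$ be any degree theory. A node that has a chain has an allowed degree. If $v$ has an allowed degree and all its producers precede all its consumers, then it has exactly one chain up to equivalence.
\end{lem}
\begin{proof}
Composing a chain along the $K_p$ gives an arrow of $\T_\cS$ with one block, whose degree is that of $v$. This proves the first claim.

Let $\alpha$ be the first slot with a consumer, or $N$ if there is none. Let $\omega$ be the last slot with a producer, or $0$ if there is none. The arrows before slot $\alpha$ have no consumers, so they can be slid forward into slot $\alpha$, leaving identities. Likewise the arrows after slot $\max(\alpha,\omega)$ can be slid back into that slot. The hypothesis says that $\omega\le\alpha$. So only $t_\alpha$ remains, and by connectedness it is a single spider with the degree of $v$. This chain exists whenever that degree is allowed.
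\end{proof}

\begin{lem}\label{lem:chains}
Suppose that the constraint $S$ on the sort of $v$ is forward. Then $v$ has a chain along $\pi$ if and only if its degree is in $S$ and~\eqref{eq:schedule} holds at $v$. Any two such chains are equivalent.
\end{lem}
\begin{proof}
Let $v$ have degree $(a,b)$, and keep the notation of the previous proof. By Lemma~\ref{lem:convex} we may assume that $(a,b)\in S$ and $\alpha<\omega$. After the slides made there, all earlier producers enter slot $\alpha$ and all later consumers leave slot $\omega$. We may thus assume that $\alpha=0$ and $\omega=N\geq1$, so that $Q_0$ and $P_N$ are nonempty. Since $|P_0|<a$, condition~\eqref{eq:schedule} now reads $|P_0|\ge h$.

\emph{Form (A).} The condition fails, so we must show that there is no chain. By symmetry, suppose that every block has at most one input. Call a block a \emph{root} if it has no input in any $K_p$. The graph of a chain has one edge for each block that is not a root. Being connected, it has at most one root. But a block of $t_0$ containing a consumer is a root, and so is a block of $t_N$ containing a producer.

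\emph{Form (B).} Here $h=0$. Membership in $S$ depends only on the total number of legs, and $(2,0)\in S$. Hence $t_p$ factors in $\T_\cS$ as $(\hat t_p\tns\id_{P_p})\poi(\id\tns\cup)$, where $\hat t_p\colon K_p\to K_{p+1}+Q_p+P_p$ is obtained by bending the producers to the right and $\cup$ is a sum of spiders $s_{2,0}$. For $p=N,\dots,1$ in turn, factor $t_p$ in this way and slide $\hat t_p$ back. Afterwards $t_1,\dots,t_N$ depend only on the sets $P_p,Q_p$, and they connect each of their producers and consumers to its own output of $t_0$. By connectedness, $t_0$ is a single spider with $a+b$ legs. This chain is unique, and it exists because $(a,b)\in S$.

\emph{Form (C).} Given a chain, take a block $B_0$ of $t_0$ that contains a consumer. It is connected to a producer in slot $N$, so it also has an output in $K_1$. Having two outputs, it has at least $h$ inputs. Therefore $|P_0|\ge h$.

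We now bring the chain to a normal form. Fix a multiple $q$ of $g$ with $q\ge\max(h,1)$. We can write $B_0$ as a spider with $q$ more outputs, followed by $s_{q,0}$ on those outputs. Slide $s_{q,0}$ forward to slot $N$, using $s_{q,0}=s_{q,q}\poi s_{q,0}$ to leave a copy of $s_{q,q}$ in each intermediate slot. All these spiders are allowed. The chain now has a \emph{spine}: blocks $B_0,\dots,B_N$, one in each slot, with at least $q$ wires between consecutive ones.

If some block is not on the spine, then some wire $w\in K_p$ has exactly one end on the spine. Let $u$ be $s_{q+1,q+1}$, acting on $w$ and on $q$ wires from $B_{p-1}$ to $B_p$. If $w$ leaves $B_{p-1}$, then postcomposing with $u$ does not change $t_{p-1}$. Sliding this $u$ forward fuses $B_p$ with the block that $w$ enters. If instead $w$ enters $B_p$, then precomposing with $u$ does not change $t_p$, and we slide $u$ back. In both cases the spine survives and the number of blocks drops. Eventually every $t_p$ is a single spider, and $|K_p|\geq q$ for $1\le p\le N$.

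For these $p$, let $k_p$ be the integer in $[q,q+g)$ that is congruent modulo $g$ to $\sum_{i<p}(|P_i|-|Q_i|)$. Then $|K_p|\equiv k_p$. The arrow $t_{p-1}$ absorbs $s_{|K_p|,k_p}\poi s_{k_p,|K_p|}$ on $K_p$, and sliding the second factor forward makes $|K_p|=k_p$. The resulting chain depends only on the sets $P_p,Q_p$. Conversely, if $|P_0|\ge h$, then each spider of this chain has at least $h$ inputs and satisfies the congruence, the last one because $a\equiv b$. So the chain exists.
\end{proof}

It remains to remove the dependence on $\pi$. A \emph{swap} exchanges two adjacent elements of a linear order.

\begin{lem}\label{lem:swaps}
For a forward theory, any two schedules of $G$ are connected by swaps through schedules. The existence of a schedule can be decided in polynomial time.
\end{lem}
\begin{proof}
Condition~\eqref{eq:schedule} at the source tentacles of a hyperedge depends only on the set of earlier hyperedges, and remains true when that set grows. At the right interface it always holds. Suppose that schedules $\pi$ and $\pi'$ agree in their first $p$ places, and that $e$ comes next in $\pi'$. Move $e$ to place $p+1$ of $\pi$ by swaps. The other hyperedges only gain predecessors, and $e$ keeps the $p$ predecessors that suffice for it in $\pi'$. So every intermediate order is a schedule, and the first claim follows by induction.

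The same argument shows that if a schedule exists, then every initial segment whose hyperedges satisfy the condition extends to one. A greedy algorithm therefore finds a schedule.
\end{proof}

\begin{thm}\label{thm:image}
If $\cS$ is tame, then $\Phi\colon\syn\Sigma+\T_\cS\to\FTerm\Sigma$ is faithful, and its image consists of the admissible cospans. Moreover, $d$ has a sequential form along every schedule of $\Phi(d)$.
\end{thm}
\begin{proof}
Let $\cS$ be forward. By Lemma~\ref{lem:chains}, the image is as claimed, each schedule $\pi$ of an admissible $G$ determines one arrow $d_\pi$, and every preimage of $G$ is some $d_\pi$. By Lemma~\ref{lem:swaps}, it suffices to prove $d_\pi=d_{\pi'}$ when the schedules differ by swapping $e$ and $f$.

Merge $e$ and $f$ into one hyperedge that carries the tentacles of both and is labelled by a fresh generator $o$. Put it in their place in the order. A consumer on $e$ is now preceded by the same producers as in the schedule where $e$ comes before $f$, and symmetrically for $f$. Nothing changes for the other consumers. So the new order is a schedule, and the merged cospan has a sequential form along it. Substitute $o_e\tns o_f$ for $o$, where $o_e,o_f$ are the labels of $e,f$. Since
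\[o_e\tns o_f=(o_e\tns\id)\poi(\id\tns o_f)=(\id\tns o_f)\poi(o_e\tns\id),\]
we obtain one preimage of $G$ that has sequential forms along both $\pi$ and $\pi'$. It equals both $d_\pi$ and $d_{\pi'}$.
\end{proof}

\section{DPO rewriting for tame theories}\label{sec:dpo}

Given a context $i+j\to C\leftarrow n+m$ as in~\eqref{eq:dpo}, let $\square\colon i\to j$ be a fresh generator and put $C^\square=C[\Phi(\square)]$. Thus $C^\square$ is $C$ with one new hyperedge, whose sources are given by $i\to C$ and whose targets are given by $j\to C$.

\begin{defn}[Admissible DPO step]
Let $\cS$ be tame. A step~\eqref{eq:dpo} is \emph{admissible} if the cospan $n\to C^\square\leftarrow m$ is admissible. We write $G\Rrightarrow_\R H$ if there is an admissible step from $G$ to $H$ by a rule of $\R$.
\end{defn}

By Lemma~\ref{lem:swaps}, checking a step takes polynomial time, apart from looking up degrees in $\cS$.

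\begin{thm}\label{thm:adequacy}
Let $\cS$ be tame and let $\R$ be any rewriting system on $\syn\Sigma+\T_\cS$. Then
\[d\Rightarrow_\R d'\quad\Longleftrightarrow\quad\Phi(d)\Rrightarrow_\R\Phi(d').\]
Moreover, the result of an admissible step is always an admissible cospan.
\end{thm}
\begin{proof}
Suppose that $c_1,c_2$ are arrows of $\syn\Sigma+\T_\cS$ and that
\begin{equation}\label{eq:hole}
C^\square=\Phi(c_1\poi(\id_k\tns\square)\poi c_2).
\end{equation}
Then for every $f\colon i\to j$ we have
\begin{equation}\label{eq:plug}
C[\Phi(f)]=\Phi(c_1\poi(\id_k\tns f)\poi c_2),
\end{equation}
because both sides are obtained by gluing $\Phi(f)$ to $C$ along $i+j$.

If $d\Rightarrow_\R d'$ by the rule $\rrule lr$ in the context $c_1,c_2$, define $C$ by deleting the hyperedge $\square$ from the right-hand side of~\eqref{eq:hole}, keeping all nodes. By Theorem~\ref{thm:image}, $C^\square$ is admissible. By~\eqref{eq:plug}, $\Phi(d)=C[L]$ and $\Phi(d')=C[R]$.

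Conversely, take an admissible step with context $C$. By Theorem~\ref{thm:image} for $\Sigma+\{\square\}$, the cospan $C^\square$ is the image of a sequential form. In it $\square$ occurs exactly once, so~\eqref{eq:hole} holds for some $c_1,c_2$. By~\eqref{eq:plug}, the two ends of the step are the images of $c_1\poi(\id_k\tns l)\poi c_2$ and $c_1\poi(\id_k\tns r)\poi c_2$. In particular they are admissible. If they are also $\Phi(d)$ and $\Phi(d')$, then faithfulness gives $d\Rightarrow_\R d'$.
\end{proof}

\begin{rmk}
For the constraint $\{(1,1)\}$, the degree condition on $C^\square$ is the boundary complement condition of~\cite{BGKSZ}. A cycle through $\square$ is a path in $C$ from an output of $L$ back to an input of $L$, which is what convexity forbids. We thus recover \cite[Thm.~5.6]{BGKSZ}. For $\N\times\N$ every step is admissible, and we recover \cite[Thm.~4.6]{BGKSZ}. The constraints $a=1$ and $b=1$ give the rewrite relations characterised in~\cite{MPZ}.
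\end{rmk}

\section{The general case}\label{sec:general}

We now show that tameness is necessary. The idea is that the nodes of a wild theory can express both of the following \emph{order conditions} on hyperedges:
\begin{align}
z<x\quad&\text{or}\quad z<y,\label{eq:early}\\
x<z\quad&\text{or}\quad y<z.\label{eq:late}
\end{align}
Here $z\notin\{x,y\}$, but $x=y$ is allowed. Together the two conditions place $z$ between $x$ and $y$, and no swap can turn $x,z,y$ into $y,z,x$.

The first step is a classification, proved in Appendix~\ref{app}. A \emph{sink} is a pair $(p,0)$ with $p\ge1$.

\begin{lem}\label{lem:classify}
A degree constraint $S$ that is not forward contains a pair $X=(a,b)$ with $a,b\ge2$ such that one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item $S$ contains no sink.
\item Every $(a',b')\in S$ with $b'\ge2$ has $a'\ge a$, and has $b'\le b$ if $a'=a$.
\end{enumerate}
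\end{lem}

\begin{lem}\label{lem:gadget}
Suppose that $S$ is not forward. There is a way of attaching a node $v$ to the interfaces, to targets of $z$ and to sources of $x$ and $y$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $v$ has a chain along $\pi$, then $\pi$ satisfies~\eqref{eq:early}.
\item There are connected acyclic networks $W_x,W_y$, made of the same two allowed spiders, whose inputs are the producers of $v$ and whose outputs are its consumers. In $W_x$, every directed path from a tentacle of $z$ to a consumer ends at $x$ or at the right interface. The same holds for $W_y$ and $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $X=(a,b)$ from Lemma~\ref{lem:classify}.

\emph{Case (1).} Let $Y=X*X=(2a-1,2b-1)$. The producers of $v$ are one tentacle of $z$ and $3a-3$ interface positions. Its consumers are $b$ tentacles of $x$ and $2b-2\ge b$ tentacles of $y$. In both networks, $Y$ takes its inputs from the interface and sends one wire to $X$. The other inputs of $X$ are the tentacle of $z$ and the remaining $a-2$ interface positions. The outputs of $X$ go to $x$ in $W_x$ and to $y$ in $W_y$. The other outputs of $Y$ go to the remaining consumers. This gives (ii).

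For (i), start at the block of a chain that contains the tentacle of $z$. Since there are no sinks, we can follow outputs until we reach a consumer. It lies on $x$ or $y$, later than $z$.

\emph{Case (2).} The producers are $a$ interface positions and $a-1$ tentacles of $z$. The consumers are $b-1$ tentacles of $x$, $b-1$ tentacles of $y$, and one interface position. In $W_x$, a first copy of $X$ takes the $a$ interface inputs and feeds $y$ and a second copy of $X$. The second copy also takes the tentacles of $z$, and feeds $x$ and the right interface. The network $W_y$ is symmetric.

For (i), suppose that $x$ and $y$ both come before $z=e_p$. Compose $t_0,\dots,t_{p-1}$ to an arrow $t$ of $\T_\cS$. It has $a$ inputs, and its outputs are $K_p$ and the $2b-2$ tentacles of $x$ and $y$. A block of $t$ containing one of these tentacles is connected in the chain to the tentacles of $z$, so it also contains a wire of $K_p$. It has at least two outputs, and hence all $a$ inputs. So there is just one such block. It has $a$ inputs and at least $2b-1>b$ outputs, contradicting (2).
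\end{proof}

Next we need a way to tell diagrams apart. Let $\Delta$ be the signature of all allowed spiders. Then $\syn\Sigma+\T_\cS$ is the quotient of $\syn{\Sigma+\Delta}$ by the equations between $\Delta$-terms that hold in $\frob$. We call the arrows of $\syn{\Sigma+\Delta}$ \emph{nets}. By Theorem~\ref{thm:image} for the constraint $\{(1,1)\}$, nets are monogamous acyclic cospans over $\Sigma+\Delta$.

Reachability partially orders the $\Sigma$-hyperedges of a net $D$. Let $\Lin(D)$ be the set of linear extensions of this order. Each $\pi\in\Lin(D)$ extends to a topological order of all the hyperedges of $D$. By the last clause of Theorem~\ref{thm:image}, the arrow that $D$ represents then has a sequential form along $\pi$.

\begin{lem}\label{lem:invariant}
Let $\cS$ be any degree theory. Suppose that the nets $D,D'$ represent the same arrow $d$, and that no generator of $\Sigma$ occurs twice in $D$. Then any $\pi\in\Lin(D)$ and $\pi'\in\Lin(D')$ are connected by swaps, through orders along which every node of $\Phi(d)$ has a chain.
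\end{lem}
\begin{proof}
We identify $\Sigma$-hyperedges with their labels. There is a sequence of nets from $D$ to $D'$ in which consecutive members have the forms $c_1\poi(\id\tns l)\poi c_2$ and $c_1\poi(\id\tns l')\poi c_2$, for $\Delta$-terms $l,l'$. Two such nets have a common linear extension: list the $\Sigma$-hyperedges of $c_1$ in a topological order, and then those of $c_2$. The linear extensions of any one net are connected by swaps, as in Lemma~\ref{lem:swaps}. All these nets represent $d$, so $d$ has a sequential form along each order encountered.
\end{proof}

\begin{exm}
In the theory generated by $\delta$ and $\mu$, every block has an input and an output. Following wires in the hypergraph of~\eqref{eq:example}, a chain for $v$ forces~\eqref{eq:early} and a chain for $w$ forces~\eqref{eq:late}. The only possible orders are $x,z,y$ and $y,z,x$, so $d_{x,y}\ne d_{y,x}$ by Lemma~\ref{lem:invariant}. Adding $\epsilon$ or $\eta$ makes the theory tame, and Theorem~\ref{thm:image} then gives $d_{x,y}=d_{y,x}$.
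\end{exm}

An \emph{order system} is a finite set $V$ with a list of conditions of the forms~\eqref{eq:early} and~\eqref{eq:late}. A \emph{solution} is a linear order on $V$ that satisfies them all. Two solutions are \emph{connected} if they are related by swaps through solutions.

\begin{pro}\label{pro:encode}
Fix a wild theory $\cS$. From an order system one can compute in polynomial time a signature $\Sigma$ and a cospan $G$, and from each solution $\pi$ a term $d_\pi$ with $\Phi(d_\pi)=G$, such that:
\begin{enumerate}[label=(\roman*)]
\item $G$ is in the image of $\Phi$ if and only if the system has a solution;
\item $d_\pi=d_{\pi'}$ in $\syn\Sigma+\T_\cS$ if and only if $\pi$ and $\pi'$ are connected.
\end{enumerate}
\end{pro}
\begin{proof}
Some sort is not forward, and some sort, possibly the same, is not backward. Let $G$ have one hyperedge for each element of $V$, each labelled by its own generator, and one node for each condition. The node for~\eqref{eq:early} has the first sort and is attached as in Lemma~\ref{lem:gadget}. The node for~\eqref{eq:late} has the second sort and is attached in the mirror image way. The arities of the generators and the interfaces are whatever these attachments require. By Lemma~\ref{lem:gadget}(i), an order along which all nodes have chains is a solution.

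Given a solution $\pi$, choose a true disjunct in each condition, and replace its node by the corresponding network. A path from one $\Sigma$-hyperedge to another through a single network goes forward in $\pi$, by Lemma~\ref{lem:gadget}(ii). So the result is acyclic, and is a net $D$ with $\pi\in\Lin(D)$. Let $d_\pi$ be a sequential form of it. This proves (i).

The arrow $d_\pi$ does not depend on the choices. Indeed, if both disjuncts of a condition are true in $\pi$, then all producers of its node precede all consumers. By Lemma~\ref{lem:convex}, the two networks give equivalent chains along $\pi$.

Now let $\pi,\pi'$ be solutions that differ by a swap. A swap reverses only one pair, so each condition has a disjunct that is true in both orders. Choosing these gives the same net for $\pi$ and $\pi'$, whence $d_\pi=d_{\pi'}$. Conversely, if $d_\pi=d_{\pi'}$ for two solutions, then they are connected by Lemma~\ref{lem:invariant}.
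\end{proof}

The last ingredient is also proved in Appendix~\ref{app}.

\begin{lem}\label{lem:hard}
It is NP-hard to decide whether an order system has a solution, and PSPACE-hard to decide whether two given solutions are connected.
\end{lem}

\begin{thm}[Dichotomy]\label{thm:main}
For a degree theory $\cS$ with any set of sorts, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\cS$ is tame.
\item $\Phi\colon\syn\Sigma+\T_\cS\to\FTerm\Sigma$ is faithful for every $\Sigma$.
\item For every $\Sigma$ and $\R$ there is a relation $\rightsquigarrow$ on cospans such that $d\Rightarrow_\R d'$ if and only if $\Phi(d)\rightsquigarrow\Phi(d')$.
\end{enumerate}
If they hold, admissible DPO rewriting is such a relation. If they fail, equality of terms in $\syn\Sigma+\T_\cS$ is PSPACE-hard and membership in the image of $\Phi$ is NP-hard. In these problems $\Sigma$ is part of the input, and a fixed finite set of spiders suffices.
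\end{thm}
\begin{proof}
Theorem~\ref{thm:adequacy} shows that (i) implies (iii), with the stated relation. To see that (iii) implies (ii), take $\R=\{\rrule{\id_0}{\id_0}\}$, for which $\Rightarrow_\R$ is equality. If $\Phi(d)=\Phi(d')$, then $d\Rightarrow_\R d$ gives $d\Rightarrow_\R d'$.

Suppose that $\cS$ is wild. The system consisting of~\eqref{eq:early} and~\eqref{eq:late} on three distinct elements has exactly two solutions, which are not connected. By Proposition~\ref{pro:encode}, (ii) fails. The hardness claims follow from that proposition and Lemma~\ref{lem:hard}.
\end{proof}

Isomorphism of finite graphs is in NP. Hence, unless $\mathrm{NP}=\mathrm{PSPACE}$, the tame theories are exactly the degree theories in which equality of terms reduces in polynomial time to isomorphism of graphs of any kind.

\begin{rmk}\label{rmk:nonlocal}
The obstruction persists for a sub-PROP $\T\subseteq\frob$ that is not generated by spiders. The degrees of the blocks of arrows of $\T$ form a degree theory $\cS$, since two blocks can be glued while the other blocks pass alongside. Suppose that $\cS$ is wild, and take the two nets for the three-element system above. They contain the same spiders. Complete each spider $s$ to an arrow $s\tns t$ of $\T$, leading the legs of $t$ to the interfaces in the same way in both nets. This gives two arrows of $\syn\Sigma+\T$ with the same hypergraph. By Lemma~\ref{lem:invariant}, they are distinct even in $\syn\Sigma+\T_\cS$.
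\end{rmk}

\section{Case study: partial functions}\label{sec:case}

Take one sort with the constraint $a\ge1$, generated by $\delta,\epsilon,\mu$. Its threshold is $1$. So a cospan is admissible exactly when every node can be reached from the inputs, where the targets of a hyperedge are reached once all its sources are. Such a cospan may have cycles, as~\eqref{eq:example} does.

Let $\delta_n\colon n\to n+n$ copy $n$ wires. To say that the generators are partial functions, as in~\cite{DLNS}, is to impose the equations underlying the rules
\[\delta_n\poi(o\tns o)\ \Rightarrow\ o\poi\delta_m\qquad\text{for each $o\colon n\to m$ in $\Sigma$.}\]

\begin{thm}
This system is terminating and confluent on $\syn\Sigma+\T_\cS$.
\end{thm}
\begin{proof}
By Theorems~\ref{thm:image} and~\ref{thm:adequacy}, we may work with admissible DPO steps. In each rule, $i+j\to L$ is bijective on nodes. A DPO step therefore picks two distinct hyperedges $e,f$ with the same label and sources, and merges them, identifying their targets pairwise.

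Every such step from an admissible $G$ is admissible. The cospan $C^\square$ replaces $e,f$ by one hyperedge with their common sources and the targets of both. Each node keeps its number of producers. Putting $\square$ in the place of the earlier of $e,f$ turns a schedule of $G$ into one of $C^\square$.

Each step removes a hyperedge, so the system terminates. Call a hypergraph \emph{functional} if no two hyperedges have the same label and sources. The normal forms are the functional admissible cospans. A step gives a surjection $G\to H$ through which every homomorphism from $G$ to a functional hypergraph factors. Thus any normal form of $G$ is its universal functional quotient, which is unique up to an isomorphism respecting the interfaces. Confluence follows.
\end{proof}

The resulting procedure is the familiar congruence closure~\cite{NO}. What Theorem~\ref{thm:adequacy} adds is that each merge is exactly one diagrammatic rewrite. This does not follow from the Frobenius case, whose contexts may use $\eta$, nor from the comonoid case, which lacks $\mu$.

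\section{Conclusions and future work}

Convex DPO rewriting and Frobenius DPO rewriting are the two ends of a scale of scheduling conditions. Among the structures generated by spiders, this scale and its mirror image account for all those that hypergraphs can absorb.

We leave two questions open. For sub-PROPs of $\frob$ that are not generated by spiders, Remark~\ref{rmk:nonlocal} gives a necessary condition for faithfulness, but we have no classification. For wild theories we have proved only lower bounds on complexity, and it would be interesting to know for which of them equality is in PSPACE.

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:classify}]
Since $S$ does not have form (A), it contains a pair with at least two inputs and a pair with at least two outputs.

\emph{Step 1: $S$ contains a pair with both entries at least $2$.} Suppose first that all pairs satisfy $a+b\le2$. Then $(0,2),(2,0)\in S$, and $(0,0)=(0,2)*_2(2,0)\in S$. Also $(0,1)*(2,0)=(1,0)$ and $(0,2)*(1,0)=(0,1)$. So $S$ has form (B), a contradiction.

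Hence some $u=(a,b)\in S$ has $a+b\ge3$. The claim is symmetric, so assume $b\ge2$. Take $w=(a',b')\in S$ with $a'\ge2$. If $a=0$, then $b\geq3$ and we replace $u$ by $u*w$. We may thus assume $a\ge1$ and $b\ge2$. Then $(u*u)*w=(2a+a'-2,\,2b+b'-2)$ is as required. Call this pair $X_0$.

If $S$ has no sink, then (1) holds with $X=X_0$. So assume $(p,0)\in S$ with $p\ge1$. Let $h$ be the least number of inputs of a pair in $S$ with at least two outputs. Suppose that every $(h,b)\in S$ with $b\ge2$ has $b\le h$. Then $h\ge2$, and the one with the largest $b$ satisfies (2). It remains to show that if $(h,b_0)\in S$ with $b_0\ge2$ and $b_0>h$, then $S$ has form (C).

\emph{Step 2: the modulus.} The \emph{charge} $\chi(a,b)=b-a$ is additive under gluing. Let $S^+$ be the set of pairs in $S$ with both entries positive. It is closed under $*$. Gluing the sink to all outputs of $X_0$ but one gives a pair in $S^+$ of negative charge. There is also one of positive charge: take $(h,b_0)$ if $h\ge1$, and otherwise glue $(0,b_0)$ to all inputs of $X_0$ but one. A submonoid of $\Z$ with elements of both signs is a subgroup, so $\chi(S^+)=g\Z$ for some $g\ge1$. Any pair of $S$ other than $(0,0)$ can be glued to $X_0$ along one wire, with result in $S^+$. Hence all charges in $S$ are multiples of $g$.

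\emph{Step 3: all congruent pairs with $a\ge h$ occur.} Choose $u_+,u_-\in S^+$ of charges $g$ and $-g$. Gluing $X_0$ to a pair in $S^+$ of the opposite charge gives $(n,n)\in S$ with $n\ge2$. Let $M$ exceed all entries of these three pairs. For $(a,b)\in S$ we have:
\begin{itemize}
\item if $b\ge n$, then $(a+1,b+1)=(a,b)*_{n-1}(n,n)\in S$;
\item if $b\ge M$, then $(a,b+g)\in S$, by gluing $u_+$ along all its inputs;
\item if $a\ge M$, then $(a+g,b)\in S$, by gluing $u_-$ along all its outputs.
\end{itemize}
The first rule gives $(M,M)\in S$. Gluing the sink to each of its outputs gives $(Mp,0)\in S$. By the third rule, $(q,0)\in S$ for all large multiples $q$ of $g$.

Next, $(h,B)\in S$ for some $B\ge M$. If $h\ge1$, glue $(h,b_0)$ to itself repeatedly along $h$ wires. If $h=0$, glue $(0,b_0)$ to each input of $(M,M)$. Now let $a\ge h$ and $b\equiv a\pmod g$. The first two rules give $(a,b+q)\in S$ for all large multiples $q$ of $g$. Therefore $(a,b)=(a,b+q)*_q(q,0)\in S$.

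Finally, pairs with $a<h$ have $b\le1$ by the choice of $h$. So $S$ has form (C), contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
We use the following theorem~\cite{GKMP}. Given a 3-CNF formula and two satisfying assignments, it is PSPACE-complete to decide whether one can be reached from the other by flipping one variable at a time, through satisfying assignments.

Let $\varphi$ be a 3-CNF formula. We may assume that no clause contains complementary literals. Write each clause as $\theta=\ell_1\vee\ell_2\vee\ell_3$, repeating literals if necessary. Let $V$ consist of an element $z$, all literals, and an element $u_\theta$ for each clause. For each variable $x$ and each clause $\theta$, impose
\[(x<z\ \text{ or }\ \bar x<z),\qquad(z<\ell_1\ \text{ or }\ z<u_\theta),\qquad(u_\theta<\ell_2\ \text{ or }\ u_\theta<\ell_3).\]
Call a set of literals \emph{good} if it is consistent and meets every clause. We identify an assignment with its set of true literals. The assignments that extend a good set all satisfy $\varphi$, and they are connected by flips.

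If $\pi$ is a solution, then $A(\pi)=\{\ell:z<\ell\}$ is good. A swap adds or removes at most one literal of $A(\pi)$. So connected solutions determine the same component of satisfying assignments.

Conversely, for a good set $A$, let $\pi_A$ list the following five groups in order:
\begin{enumerate}
\item the $u_\theta$ with $\ell_2,\ell_3\notin A$;
\item the literals outside $A$;
\item the element $z$;
\item the remaining $u_\theta$;
\item the literals in $A$.
\end{enumerate}
Every arrangement within the groups is a solution, so all these arrangements are connected, and $A(\pi_A)=A$. In particular, the system has a solution exactly when $\varphi$ is satisfiable. This proves NP-hardness.

Suppose that $A$ and $A\cup\{\ell\}$ are good, with $\ell\notin A$. Starting from $\pi_A$, move $\ell$ to the end by swaps. Only the condition for the variable of $\ell$ could be affected, and it stays true because $\bar\ell<z$. Then move each $u_\theta$ of the first group with $\ell\in\{\ell_2,\ell_3\}$ to just after $z$. Throughout, $z<\ell_1$ and $u_\theta<\ell$. We have reached $\pi_{A\cup\{\ell\}}$ through solutions.

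If two satisfying assignments $A,B$ differ in one variable, then $A\cap B$ is good, since no clause contains complementary literals. So $\pi_A$ and $\pi_B$ are both connected to $\pi_{A\cap B}$. It follows that arbitrary satisfying assignments $A,B$ are connected by flips if and only if $\pi_A$ and $\pi_B$ are connected.
\end{proof}

\end{document}
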